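\documentclass[aps,prd,onecolumn,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\MM}{\mathfrak{M}}

\begin{document}

\title{Interpolating surrogate gravitational waveforms with stencils\\
that do not grow with the dimension of the parameter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interpolated waveform models make Bayesian inference for compact binaries affordable, but their cost rises quickly with the number $d$ of intrinsic parameters. A meshfree interpolant built from radial basis functions sums one term for every training waveform, and a local stencil of convergence order $\nu$ needs at least $\binom{d+\nu-1}{d}$ of them. We show that this growth can be avoided by adding a few distant training waveforms with very small weights. Suppose that the log-amplitude and phase have $s$ bounded derivatives and are known on a grid of spacing $\Delta$. We give an explicit linear rule that combines at most $4s^2\log_2\log_2(1/\Delta)$ training waveforms per query, whatever the value of $d$. Its worst-case mismatch is $\mathcal O(\Delta^{2s})$, the best order that any method can obtain from that many nodes. We prove that the doubly logarithmic factor is necessary when $d$ is large. For smoother families, order $\nu$ is reached with fewer than $4\nu^2$ waveforms. For analytic families, a relative error $2^{-L}$ is reached with $\mathcal O(L/\log L)$ waveforms per query, where a global interpolant needs of order $L^d$ terms. A second-order version works on scattered nodes and, for large $d$, is optimal to within one node. These are statements about scaling. The constants of the higher-order rules are large, and we report no timings.
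\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Reconstructing the parameters of a compact binary from gravitational-wave data takes millions of waveform evaluations. Accurate models, such as the numerical relativity surrogate \texttt{NRHybSur3dq8}~\cite{Varma}, are therefore often replaced by interpolants of a precomputed training set~\cite{Field,Purrer}. An interpolant has to be faithful throughout the prior range. It also has to remain fast as precession, eccentricity and tides enlarge the parameter space.

Our starting point is the work of Pathak, Reza and Sengupta~\cite{Pathak}. They compress the frequency-domain amplitude and phase of \texttt{NRHybSur3dq8} by singular value decomposition (SVD), and fit the SVD coefficients with radial basis functions (RBFs) and monomials. On four-dimensional patches, with about 700 nodes and 210 monomials each, they measure an evaluation time of 2.3~ms and a median mismatch of order $10^{-5}$. The accuracy is established by random testing, and each query involves every node of a patch.

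Several faster or more accurate models have appeared since. Albuquerque and Tosta e Melo~\cite{romjax} reach a median mismatch of $5.4\times10^{-10}$ for \texttt{NRHybSur3dq8} with a thin-plate spline on 24\,000 nodes, all of which enter every query. Neural networks now cover higher modes and precession~\cite{DANSur,PurrerNN}, and effective-one-body waveforms have been brought to the frequency domain~\cite{Haberland}. References~\cite{Tiglio,Setyawati} review and compare the methods. The established way to avoid a sum over all nodes is to interpolate locally, with tensor-product splines~\cite{Purrer} or with local polynomial and RBF stencils~\cite{Wendland,Flyer,Davydov}. For an error of order $\Delta^\nu$ at node spacing $\Delta$, splines read $\nu^d$ coefficients. Local stencils read at least $\binom{d+\nu-1}{d}$ nodes, which is the number of monomials of degree below $\nu$.

In this work we show that the second count is a consequence of locality alone, and we remove the dimension from it. Our main result, Theorem~\ref{thm:rule}, is a rule that attains the optimal order $\Delta^s$ for $s$ times differentiable waveforms from $\mathcal O(s^2\log\log(1/\Delta))$ nodes per query, with an error constant independent of $d$. It uses the training waveforms as they are and solves no linear system. Theorem~\ref{thm:lower} shows that local stencils cannot match it. It also shows that, for large $d$, no rule that reads training waveforms can use fewer nodes by more than a factor $\mathcal O(s)$.

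Two ideas in the construction are borrowed. The first is to treat the digits of a number as the coefficients of a polynomial curve and to interpolate along that curve, as in Toom--Cook multiplication~\cite{Knuth}. Bhargava, Ghosh, Kumar and Mohapatra~\cite{BGKM} use such curves to evaluate multivariate polynomials over finite fields, and theirs is the closest construction we know. The second is to process digits in blocks of doubling length, as in multiple-precision evaluation of elementary functions~\cite{Brent}. Fast polynomial evaluation by modular arithmetic~\cite{KU,Ghosh} is also related. It starts from the coefficients of a polynomial, whereas we have only samples of a function of finite smoothness. To our knowledge, the stencils, their error bounds and the doubly logarithmic lower bound are new.

Section~\ref{sec:model} states our assumptions on the waveform model and relates interpolation error to mismatch. Section~\ref{sec:generation} constructs the interpolants, and Section~\ref{sec:size} determines how small a stencil can be. Section~\ref{sec:results} collects the resulting guarantees and compares them with existing methods. Section~\ref{sec:conclusion} discusses the limitations.

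\section{Waveform model}
\label{sec:model}

We rescale the intrinsic parameters $\lambda$ to the cube $\Omega=[0,1]^d$, and write $\|\cdot\|$ for the maximum norm of a vector. As in Ref.~\cite{Pathak}, the dominant mode is described by its amplitude and phase on a fixed uniform grid of $N_f\ge3$ frequencies:
\begin{equation}
 \tilde h(f_k;\lambda)=\exp[y_k(\lambda)],\qquad
 y_k=\ln\mathcal A(f_k;\lambda)+\mathrm i\,\psi(f_k;\lambda).
\end{equation}
The function to be interpolated is $y:\Omega\to\mathbb C^{N_f}$. We assume that it is $s\ge2$ times continuously differentiable, and set
\begin{equation}
 D_l=\sup_{\lambda\in\Omega,\ \|v\|\le1}\|\partial_v^{\,l}y(\lambda)\|,\qquad 0\le l\le s .
\end{equation}
This holds when $\tilde h$ is the discrete Fourier transform of time samples that are $C^s$ in $\lambda$, the taper is fixed, and the amplitude does not vanish in the band. The phase is taken on a branch that is continuous in $\lambda$. If $p$ is the Taylor polynomial of $y$ of degree $s-1$ at a point $c$, the remainder $R=y-p$ obeys
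\begin{equation}
 \|R(z)\|\le D_s\|z-c\|^s/s!\,.
 \label{eq:taylor}
\end{equation}
Our interpolation bounds use only this inequality and the bound $D_1$. They therefore apply equally to the real and imaginary parts of a subdominant mode with zeros.

We use the inner product $\langle a|b\rangle=\mathrm{Re}\sum_k a_kb_k^*/S_n(f_k)$, for any positive power spectral density (PSD) $S_n$. The mismatch $\MM$ is one minus the normalized overlap, maximized over time and phase shifts.

\begin{lemma}
\label{lem:mismatch}
If $\|\hat y-y\|\le\eta$, then the mismatch between $\exp\hat y$ and $\exp y$ is at most $4\eta^2$, for every PSD.
\end{lemma}
\begin{proof}
Since $\MM\le1$, we may assume $\eta\le1/2$. In every bin the relative error is at most $\rho=e^\eta-1$, and $\rho<1$, $\rho\le2\eta$. The relative error in the noise-weighted norm is then at most $\rho$ as well. The angle between the two waveforms is at most $\arcsin\rho$, so $\MM\le1-\sqrt{1-\rho^2}\le\rho^2$.
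\end{proof}

Lower bounds transfer in the opposite direction. Consider two waveforms of unit amplitude whose phases are $\pm a$ in the first bin and zero in the others, with $|a|\le1$. The second difference of the phase over the first three bins is unchanged by time and phase shifts, and it differs by $2a$ between the two waveforms. Their distance after any shift is thus at least a constant times $|a|$. The quantity $\sqrt{2\MM}$ is the distance between normalized waveforms minimized over shifts, so it obeys the triangle inequality. Hence
\begin{equation}
 \text{any single output has mismatch at least $c\,a^2$ with one of the two waveforms,}
 \label{eq:converse}
\end{equation}
where $c>0$ depends only on the frequency grid and the PSD.

\section{Generation of the interpolants}
\label{sec:generation}

Our interpolants have the form
\begin{equation}
 \hat y(\lambda)=\sum_{j=1}^T w_j\,y\bigl(z_j(\lambda)\bigr),
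 \label{eq:rule}
\end{equation}
where the $z_j(\lambda)$ are training nodes. The weights are fixed in advance, and the query decides only which nodes are read. We call $T$ the stencil size.

\subsection{Second order on scattered nodes}
\label{sec:scattered}

The mechanism is easiest to see for $s=2$. A node at distance $\rho$ with weight $w$ corrects a displacement of size $w\rho$, and it adds an error of size $w\rho^2$. The smaller the remaining displacement, the farther away the next node may be. A distant node fixes a direction very precisely, so the number of correct digits doubles with each node.

Suppose that every point $x\in\Omega$ lies within $\Delta<1$ of a node $\pi(x)\in\Omega$. Fix an integer $J\ge1$, and put $w=\Delta^{2^{-J}}$ and $\omega_j=w^{2^j-1}$. Starting from $z_0=\pi(\lambda)$ and $r_0=\lambda-z_0$, define for $j=1,\dots,J$
\begin{equation}
 z_j=\pi\bigl(z_0+r_{j-1}/\omega_j\bigr),\qquad r_j=r_{j-1}-\omega_j(z_j-z_0).
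\end{equation}
The interpolant is $\hat y(\lambda)=y(z_0)+\sum_{j=1}^J\omega_j\,[y(z_j)-y(z_0)]$.

\begin{proposition}
\label{prop:scattered}
If $\lambda$ is at least $\Delta+\sqrt\Delta$ from the boundary of $\Omega$, this rule with $T=J+1$ nodes satisfies
\begin{equation}
 \|\hat y(\lambda)-y(\lambda)\|\le\bigl[D_1+(2J+\tfrac12)D_2\bigr]\,\Delta^{2-2^{-J}} .
\end{equation}
\end{proposition}
\begin{proof}
We show by induction that $\|r_j\|\le\omega_j\Delta$, which holds for $j=0$. If it holds for $j-1$, then $\|r_{j-1}/\omega_j\|\le\Delta\,w^{-2^{j-1}}\le\sqrt\Delta$. The point $x=z_0+r_{j-1}/\omega_j$ therefore lies in $\Omega$, and $\|r_j\|=\omega_j\|x-\pi(x)\|\le\omega_j\Delta$.

It follows that $\|z_j-z_0\|\le2\Delta\,\omega_{j-1}/\omega_j$. Since $\omega_{j-1}^2/\omega_j=1/w$, we obtain $\omega_j\|z_j-z_0\|^2\le4\Delta^2/w$. Expanding $y$ to first order at $z_0$ gives
\begin{equation}
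 \hat y(\lambda)-y(\lambda)=-\partial_{r_J}y(z_0)+\sum_{j=1}^J\omega_jR(z_j)-R(\lambda).
\end{equation}
The three terms are bounded by $D_1\omega_J\Delta=D_1\Delta^2/w$, by $2JD_2\Delta^2/w$ and by $D_2\Delta^2/2$.
\end{proof}

For example, with $\Delta=2^{-8}$ and $J=3$ the weights $\omega_j$ are $1/2$, $1/8$ and $1/128$. Four nodes then give an error of at most $(2D_1+13D_2)\Delta^2$ in any dimension. Linear interpolation on a simplex uses $d+1$ nodes.

\subsection{Curves through the grid}
\label{sec:curves}

For higher orders we place the nodes on the grid $\Delta\mathbb Z^d\cap\Omega$, with $\Delta=1/m$ and $m$ an integer. There are $N=(m+1)^d$ nodes. The grid is symmetric under the reflection of each coordinate about $1/2$, so we may assume that $\lambda\in[0,1/2]^d$. Write
\begin{equation}
 n=s-1,\qquad \lambda=c+\Delta\,\xi,\qquad
 \lambda^{(b)}=c+\Delta\,2^{-b}\lfloor2^b\xi\rfloor ,
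\end{equation}
where $c$ is a node and $\xi\in[0,1)^d$. Thus $\lambda^{(b)}$ is the query truncated to $b$ binary digits within its cell, and $\lambda^{(0)}=c$.

Let $B=2^\beta$ with an integer $\beta\ge1$. Expand each coordinate of $\xi$ in base $B$, so that $\xi=\sum_{i\ge1}a_iB^{-i}$ with $a_i\in\{0,\dots,B-1\}^d$. Define the curves
\begin{equation}
 \gamma_k(t)=c+\Delta\sum_{i=1}^k a_it^i .
\end{equation}
They pass through lattice points at integer $t$, and $\gamma_k(1/B)=\lambda^{(k\beta)}$. For integers $0\le k<k'$, put $K'=k'n-k$ and
\begin{equation}
 \mathcal S_{k,k',B}\,y=\sum_{t=1}^{K'}v_t\bigl[y(\gamma_{k'}(t))-y(\gamma_k(t))\bigr],\qquad
 v_t=\frac1{(Bt)^{k+1}}\prod_{\substack{1\le t'\le K'\\ t'\ne t}}\frac{1/B-t'}{t-t'} .
 \label{eq:stage}
\end{equation}

\begin{lemma}
\label{lem:stage}
For every polynomial $p$ in $d$ variables of total degree at most $n$,
\begin{equation}
 \mathcal S_{k,k',B}\,p=p\bigl(\lambda^{(k'\beta)}\bigr)-p\bigl(\lambda^{(k\beta)}\bigr).
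\end{equation}
Moreover, $\sum_t|v_t|\le2^{K'}B^{-(k+1)}$.
\end{lemma}
\begin{proof}
The polynomial $Q(t)=p(\gamma_{k'}(t))-p(\gamma_k(t))$ has degree at most $k'n$. It is divisible by $t^{k+1}$, because $\gamma_{k'}-\gamma_k$ is. Hence $Q(t)/t^{k+1}$ is a polynomial of degree at most $K'-1$, and Lagrange interpolation at $t=1,\dots,K'$ reproduces it. Evaluating at $1/B$ gives $Q(1/B)=\sum_tv_tQ(t)$, which is the identity. Since $|1/B-t'|\le t'$, the product in Eq.~\eqref{eq:stage} is at most $\binom{K'}{t}$ in absolute value. Summing over $t$ gives the bound.
\end{proof}

The dimension enters neither the number of terms nor the weights. The nodes of a stage lie at distances of order $B\Delta$, where the Taylor remainder is of order $B^s\Delta^s$. The factor $B^{-(k+1)}$ in the weights compensates for this when $k=s$.

\subsection{Doubling the number of digits}
\label{sec:doubling}

Define the following constants, which depend only on $s$:
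\begin{equation}
 K=s(2s-3),\qquad H=2sK^{2s},\qquad C_s=2^{K+s+1}H^s/s!\,.
\end{equation}
For an integer $J\ge0$, put
\begin{equation}
 \theta_J=\frac{n^2}{n+2^Js},\qquad
 \beta_*=\frac{n\log_2(1/\Delta)}{n+2^Js},\qquad
 \beta=\lceil\beta_*\rceil,\qquad B_j=2^{2^j\beta}.
\end{equation}
The interpolant consists of one initial stage and $J$ doubling stages:
\begin{equation}
 \hat y(\lambda)=y(c)+\mathcal S_{0,s,B_0}\,y+\sum_{j=0}^{J-1}\mathcal S_{s,2s,B_j}\,y .
 \label{eq:full}
\end{equation}

\begin{theorem}
\label{thm:rule}
Let $\Delta\le(2H)^{-4}$ and $0\le J\le J_\Delta=\lfloor\log_2\log_2(1/\Delta)\rfloor-1$. In every dimension $d$, Eq.~\eqref{eq:full} is a rule of the form~\eqref{eq:rule} with all nodes in $\Omega$, and
\begin{align}
 T&\le1+s(s-1)+2KJ,\qquad \sum_j|w_j|\le2^{K+1},\label{eq:count}\\
 \sup_{\lambda\in\Omega}\|\hat y(\lambda)-y(\lambda)\|&\le(D_1+C_sD_s)\,\Delta^{s-\theta_J}.\label{eq:error}
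\end{align}
In particular, $J=J_\Delta$ gives an error of at most $16^s(D_1+C_sD_s)\Delta^s$ with $T\le4s^2\log_2\log_2(1/\Delta)$.
\end{theorem}

\begin{proof}
\emph{Nodes and weights.} The initial stage has $K'=sn\le K$, and it reads $sn$ nodes besides $c$. Each doubling stage has $K'=K$ and reads at most $2K$ nodes. This gives the bound on $T$. Since $B_j\ge2^{2^j}$ and $s\ge2$, Lemma~\ref{lem:stage} gives
\begin{equation}
 \sum_j|w_j|\le1+2^{K+1}\Bigl(B_0^{-1}+\sum_jB_j^{-(s+1)}\Bigr)
 \le1+2^{K+1}\bigl(\tfrac12+\tfrac17\bigr)\le2^{K+1}.
\end{equation}

\emph{The nodes lie in $\Omega$.} If $z$ is a node of a stage with base $B$, every coordinate of $z-c$ lies in $[0,\Delta BH]$. For $J\ge1$ the largest base is $B_{J-1}$, and
\begin{equation}
 \log_2B_{J-1}<2^{J-1}(\beta_*+1)\le\bigl(\tfrac12+\tfrac14\bigr)\log_2(1/\Delta).
\end{equation}
For $J=0$ we have $B_0<2\Delta^{-1/2}\le\Delta^{-3/4}$. In both cases $\Delta BH\le\Delta^{1/4}H\le1/2$. As $c\in[0,1/2]^d$, it follows that $z\in\Omega$.

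\emph{The polynomial part.} Write $y=p+R$, with $p$ the Taylor polynomial of degree $n$ at $c$. By Lemma~\ref{lem:stage}, the initial stage maps $p$ to $p(\lambda^{(s\beta)})-p(c)$. Stage $j$ maps it to $p(\lambda^{(2^{j+1}s\beta)})-p(\lambda^{(2^js\beta)})$. The sum telescopes, so the rule maps $p$ to $p(\lambda^{(b)})$ with $b=2^Js\beta$. Using $R(c)=0$, we find
\begin{equation}
 \hat y(\lambda)-y(\lambda^{(b)})=\mathcal S_{0,s,B_0}R+\sum_{j<J}\mathcal S_{s,2s,B_j}R-R(\lambda^{(b)}).
\end{equation}

\emph{The remainder.} By Eq.~\eqref{eq:taylor}, $\|R\|\le D_s(\Delta BH)^s/s!$ at the nodes of a stage with base $B$. Combining this with Lemma~\ref{lem:stage} and with $\sum_jB_j^{-1}<1$ gives
\begin{equation}
 \|\hat y(\lambda)-y(\lambda^{(b)})\|
 \le\frac{D_s\Delta^s}{s!}\Bigl[2^KH^s\Bigl(B_0^{\,n}+2\sum_{j<J}B_j^{-1}\Bigr)+1\Bigr]
 \le3\cdot2^KH^sB_0^{\,n}\,\frac{D_s\Delta^s}{s!}.
\end{equation}
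Now $B_0^{\,n}\le2^{n(\beta_*+1)}=2^n\Delta^{-\theta_J}$, so the right-hand side is at most $C_sD_s\Delta^{s-\theta_J}$.

\emph{The discarded digits.} Since $b\ge2^Js\beta_*$,
\begin{equation}
 \|y(\lambda^{(b)})-y(\lambda)\|\le D_1\Delta\,2^{-b}
 \le D_1\Delta^{1+2^Jsn/(n+2^Js)}=D_1\Delta^{s-\theta_J}.
\end{equation}
Adding the last two bounds proves Eq.~\eqref{eq:error}.

For $J=J_\Delta$ we have $2^J>\frac14\log_2(1/\Delta)$, and hence $\Delta^{-\theta_J}\le2^{4n^2/s}\le16^s$. Finally, $T\le s^2(1+4J)\le4s^2\log_2\log_2(1/\Delta)$.
\end{proof}

\section{Choice of stencil size}
\label{sec:size}

We now ask how small $T$ can be, allowing scattered nodes and nonlinear rules. Let $X\subset\Omega$ be any set of at most $(m+1)^d$ nodes, and put $\Delta=1/m$. A \emph{rule of size $T$} responds to a query $\lambda$ by reading $y$ at no more than $T$ nodes of $X$. It may choose each node after seeing the previous values, and it may return any function of $\lambda$ and the values read. Let $W_s$ be the class of real functions with $D_0,\dots,D_s\le1$, and let $E$ be the worst-case error of the rule over $y\in W_s$ and $\lambda\in\Omega$.

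\begin{theorem}
\label{thm:lower}
The following bounds hold with constants $c>0$ that do not depend on $\Delta$ or $X$.
\begin{enumerate}
\item[(a)] Every rule, of any size, has $E\ge c\,\Delta^s$.
\item[(b)] Suppose that the rule is local, that is, every node read lies within $A\Delta$ of the query for a fixed $A\ge1$. If $1\le r\le s-1$ and $T<\binom{d+r}{d}$, then $E\ge c\,\Delta^r$.
\item[(c)] Let the pair $(r,\kappa)$ satisfy one of the conditions
\begin{equation}
 \mathrm{(I)}\ \ T\le d,\ \ r=1,\ \ \kappa=\frac d{d-T+1};\qquad
 \mathrm{(II)}\ \ 1\le r\le s-1,\ \ T<\binom{d+r}{d},\ \ \kappa=dr .
\end{equation}
Then every rule of size $T$ has
\begin{equation}
 E\ge c\,\Delta^{s-\theta},\qquad \theta=(s-r)\Bigl(1+\frac\kappa{s-r}\Bigr)^{-T}.
\end{equation}
In case $\mathrm{(I)}$ with $T\le d/2$, one can take $c=c_s^{\,T}$, where $0<c_s<1$ depends only on $s$.
\end{enumerate}
\end{theorem}

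Part (a) is classical~\cite{Novak}. Part (b) expresses the familiar link between convergence order and polynomial reproduction~\cite{Davydov}. Part (c) needs a query that is in general position with respect to all small sets of nearby nodes, and the next lemma provides one. We write $|p|_1$ for the sum of the absolute values of the coefficients of a polynomial $p$.

\begin{lemma}
\label{lem:generic}
In case $\mathrm{(I)}$ put $\Gamma=6T$ and $V=T$. In case $\mathrm{(II)}$ put $V=d$, and let $\Gamma\ge1$ be a suitable constant depending on $d$ and $r$. Given $A_1,\dots,A_T\ge1$, there is a cell $q+[0,\Delta]^d\subset\Omega$ and a point $\lambda$ in it with the following property. Let $1\le j\le T$, and let $z_1,\dots,z_j\in X$ satisfy $\|z_i-\lambda\|\le A_i\Delta$. Then some polynomial $p$ of degree at most $r$, involving at most $V$ variables and with $|p|_1\le1$, satisfies
\begin{equation}
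 p\Bigl(\frac{z_i-q}\Delta\Bigr)=0\quad(i\le j),\qquad
 \Bigl|p\Bigl(\frac{\lambda-q}\Delta\Bigr)\Bigr|\ge\eta_j:=\frac1\Gamma\prod_{i\le j}(16sA_i)^{-\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Choice of the cell.} Divide $\Omega$ into $m^d$ cells. Let $N_i$ be the number of nodes within $A_i\Delta$ of a given cell. A node is that close to at most $(2A_i+2)^d\le(4A_i)^d$ cells, and $|X|\le(2m)^d$. The mean of $N_i$ over the cells is thus at most $(8A_i)^d$, and some cell has $\sum_iN_i/(8A_i)^d\le T$. In both cases $T\le s^d$, so $N_i\le(8sA_i)^d$ for this cell. We use the coordinates $u=(\lambda-q)/\Delta\in[0,1]^d$ on it.

\emph{One tuple.} Fix at most $T$ nodes and a number $0<\eta<1/\Gamma$. Call $u$ bad if $|p(u)|\le\eta$ for every polynomial $p$ of the stated type that vanishes at these nodes. We claim that the bad points occupy a volume of at most $(\Gamma\eta)^{d/\kappa}$.

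In case (I), the nodes span an affine subspace of dimension at most $T-1$. Choose a basis of its direction space, and a set $I$ of coordinates that gives a maximal minor of largest absolute value. By Cramer's rule, the subspace is defined by the equations
\begin{equation}
 g_i(u)=u_i-\sum_{l\in I}b_{il}u_l-b_i=0\quad(i\notin I),\qquad |b_{il}|\le1 .
\end{equation}
There are at least $d-T+1$ equations, and each $p_i=g_i/(T+|b_i|)$ is of the stated type. If some $|b_i|>2T$, then $|p_i|>1/3>\eta$ on the whole cell, and no point is bad. Otherwise a bad point has $|g_i(u)|\le3T\eta$ for all $i\notin I$. Once the coordinates in $I$ are fixed, each remaining coordinate is confined to an interval of length $6T\eta$. The volume is therefore at most $(6T\eta)^{d-T+1}$, as claimed.

In case (II), there are more monomials of degree at most $r$ than there are nodes. Some $p$ with $|p|_1=1$ therefore vanishes at all the nodes. By equivalence of norms, its maximum modulus on $[0,1]^d$ is at least a constant $c_0(d,r)\in(0,1]$. The Brudnyi--Ganzburg inequality~\cite{BG} states that $\sup_{[0,1]^d}|p|\le(4d/\mathrm{vol}\,F)^r\sup_F|p|$ for every measurable $F\subset[0,1]^d$ of positive volume. Applying it to $F=\{|p|\le\eta\}$ proves the claim with $\Gamma=(4d)^r/c_0$.

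\emph{All tuples.} At most $\prod_{i\le j}(8sA_i)^d$ tuples of length $j$ have each $z_i$ within $A_i\Delta$ of the cell. With $\eta=\eta_j$, each of them excludes a volume of at most $\prod_{i\le j}(16sA_i)^{-d}$. The total excluded volume is at most $\sum_{j=1}^T2^{-jd}<1$, so a suitable point remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Z$ be the set of nodes that the rule reads at the query $\lambda$ when $y\equiv0$. If $y\in W_s$ vanishes on $Z$, the rule returns the same answer for $y$ and for $-y$. Hence $E\ge|y(\lambda)|$, and it suffices to construct such functions. Fix a smooth cutoff $\zeta:\mathbb R\to[0,1]$ with $\zeta(0)=1$ and $\zeta(v)=0$ for $|v|\ge1$. Choose $C_\zeta$ so that $|\zeta^{(l)}|\le C_\zeta^{\,l}$ for $l\le s$.

(a) One of the $(m+2)^d$ cubes of side $1/(m+2)$ has no node in its interior. A product of $d$ rescaled cutoffs supported on that cube, with height $c\Delta^s$, belongs to $W_s$.

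(b) Apply Lemma~\ref{lem:generic} in case (II), with every $A_i=A$, to the nodes of $Z$. If $Z$ is empty, take $p=1$. The function $y(x)=s^{-s}\Delta^rp((x-q)/\Delta)$ is a polynomial in $x-q$ of degree at most $r$, with coefficient sum at most $s^{-s}$. It belongs to $W_s$, vanishes on $Z$, and has $|y(\lambda)|\ge s^{-s}\eta_T\Delta^r$.

(c) Put $\mu=1+\kappa/(s-r)$ and $A_i=\Delta^{-\mu^{\,i-1-T}}$ for $1\le i\le T+1$. Then $A_i=A_1^{\mu^{i-1}}$ and $A_{T+1}=1/\Delta$. Take $\lambda$ from Lemma~\ref{lem:generic}.

Let $j\in\{0,\dots,T\}$ be the least index such that at most $j$ nodes of $Z$ are closer to $\lambda$ than $A_{j+1}\Delta$. By minimality, for each $i\le j$ the $i$th nearest node of $Z$ is closer than $A_i\Delta$. The lemma therefore gives a polynomial $p$ that vanishes at the $j$ nearest nodes. If $j=0$, take $p=1$ and $\eta_0=1/\Gamma$.

Write $A=A_{j+1}$ and $\rho=A\Delta\le1$. Every other node of $Z$ differs from $\lambda$ by at least $\rho$ in some coordinate. Let $I'$ contain one such coordinate for each of these nodes, together with the variables of $p$. Then $|I'|\le T+V$. Define
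\begin{equation}
 g(v)=A^{-r}\,p\Bigl(\frac{\lambda-q}\Delta+Av\Bigr)\prod_{i\in I'}\zeta(v_i).
\end{equation}
On the support of the cutoffs, the variables of $p$ are at most $2A$ in modulus. Along any direction of unit maximum norm, the $l$th derivative of $A^{-r}p$ with respect to $v$ is therefore at most $2^rr^l$. The $l$th derivative of the product of cutoffs is at most $(C_\zeta|I'|)^l$. By the Leibniz rule, all directional derivatives of $g$ up to order $s$ are bounded by
\begin{equation}
 G=2^s\,[\,s+C_\zeta(T+V)\,]^s .
\end{equation}
Hence $y(x)=G^{-1}\rho^s\,g((x-\lambda)/\rho)$ belongs to $W_s$, and it vanishes on $Z$. At the query,
\begin{equation}
 |y(\lambda)|\ge\frac{\Delta^sA_{j+1}^{\,s-r}\,\eta_j}{G}
 \ge\frac{\Delta^s}{G\,\Gamma\,(16s)^{\kappa T}}\;A_{j+1}^{\,s-r}\prod_{i\le j}A_i^{-\kappa}.
\end{equation}
The last factor is $A_1$ raised to the power $(s-r)\mu^j-\kappa(\mu^j-1)/(\mu-1)=s-r$. It therefore equals $\Delta^{-\theta}$, whatever the value of $j$. This proves the bound with $c=[G\,\Gamma\,(16s)^{\kappa T}]^{-1}$. In case (I) with $T\le d/2$ we have $\kappa\le2$, $V=T$ and $\Gamma=6T$, so $c\ge c_s^{\,T}$.
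\end{proof}

Theorem~\ref{thm:lower}(c) has three consequences.

First, the doubly logarithmic stencil is necessary in high dimension. Suppose that $E\le C\Delta^s$ and $T\le d/2$. Case (I) gives $\theta\ge\exp[-2T/(s-1)]$ and $\theta\ln(1/\Delta)\le\ln C+T\ln(1/c_s)$. Taking logarithms, we find that every rule with $E\le C\Delta^s$ has
\begin{equation}
 T\ge\min\Bigl\{\frac d2,\ \bigl(1-o(1)\bigr)\frac{s-1}2\,\ln\ln\frac1\Delta\Bigr\}.
 \label{eq:loglog}
\end{equation}
Here $o(1)$ refers to $\Delta\to0$ at fixed $s$ and $C$, uniformly in $d$ and $X$. Whenever the second entry is the smaller one, Theorem~\ref{thm:rule} is optimal up to a factor $\mathcal O(s)$.

Second, for $s=2$ the count is almost exact. A rule of size $T\le d$ has order at most $2-(1+\kappa)^{-T}$, which tends to $2-2^{-T}$ as $d\to\infty$. Proposition~\ref{prop:scattered} attains the latter order with $T+1$ nodes. The boundary margin in that proposition does not affect this comparison. One may apply it on a slightly larger cube, since the proof of (c) allows nodes outside $\Omega$ and its test functions obey their bounds on all of $\mathbb R^d$.

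Third, the loss $\theta_J$ in Theorem~\ref{thm:rule} cannot be removed at a fixed small stencil size. By case (II), a fixed $T<\binom{d+s-1}{d}$ always gives an order strictly below $s$. The loss can nevertheless be made exponentially small in $T$. By case (I), it can decay no faster than exponentially while $T\le d/2$.

\section{Results}
\label{sec:results}

The rule~\eqref{eq:rule} is linear, so it can be combined with the SVD compression of Ref.~\cite{Pathak}. Replace each training vector by its expansion in $\ell$ basis vectors, and let $\tau$ be the largest error that this causes on the training set. The number $\tau$ can be computed offline, and it may include any numerical noise in the training waveforms. The rule is then applied to the $\ell$ coefficients.

\begin{corollary}
\label{cor:mismatch}
Under the assumptions of Theorem~\ref{thm:rule}, for every $\lambda\in\Omega$ and every PSD,
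\begin{equation}
 \MM\le4\bigl[(D_1+C_sD_s)\Delta^{s-\theta_J}+2^{K+1}\tau\bigr]^2 .
\end{equation}
A query takes $\mathcal O(dsT)$ arithmetic operations to locate the nodes, $\mathcal O(\ell T)$ to form the coefficients, and $\mathcal O(\ell N_f)$ to expand them in frequency.
\end{corollary}
\begin{proof}
By Eq.~\eqref{eq:count}, compression changes $\hat y$ by at most $2^{K+1}\tau$. Equation~\eqref{eq:error} and Lemma~\ref{lem:mismatch} then give the bound. Each node is found by evaluating $d$ polynomials of degree at most $2s$.
\end{proof}

With $J=J_\Delta$ and $\tau=\mathcal O(\Delta^s)$, the worst-case mismatch is $\mathcal O(\Delta^{2s})$. By Theorem~\ref{thm:lower}(a) and Eq.~\eqref{eq:converse}, no interpolant on that many nodes has a better order on this smoothness class. This includes a global RBF fit, whose coefficient stage costs at least $\ell N$ operations in place of $\mathcal O(\ell T)$.

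The gain also appears at a fixed dimension. Take $J=0$ and $s=2\nu-1$ with $\nu\ge2$. Then $s-\theta_0>(s+1)/2=\nu$, so order $\nu$ is reached with
\begin{equation}
 T\le(2\nu-1)(2\nu-2)+1<4\nu^2
\end{equation}
nodes. By Theorem~\ref{thm:lower}(b), a local stencil needs $\binom{d+\nu-1}{d}\ge\nu^d/d!$ nodes for the same order on the same class. The exponent of $\nu$ thus drops from $d$ to $2$. Table~\ref{tab:sizes} lists the counts for $d=4$, the case of Ref.~\cite{Pathak}, and for $d=8$, which corresponds to two masses and two spin vectors.

\begin{table}[h]
\caption{Number of stored entries combined per query to obtain an interpolation error $\mathcal O(\Delta^\nu)$, and hence a mismatch $\mathcal O(\Delta^{2\nu})$, for a $C^{2\nu-1}$ family. The entries are values of the formulas in the text. They compare orders of convergence, not error constants.}
\label{tab:sizes}
\begin{ruledtabular}
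\begin{tabular}{lrrrr}
Method & $\nu=3$ & $\nu=4$ & $\nu=6$ & $\nu=8$\\ \hline
Global RBF & $N$ & $N$ & $N$ & $N$\\
Tensor-product spline, $d=4$ & 81 & 256 & 1296 & 4096\\
Any local stencil, $d=4$ (lower bound) & 15 & 35 & 126 & 330\\
Any local stencil, $d=8$ (lower bound) & 45 & 165 & 1287 & 6435\\
Equation~\eqref{eq:full}, any $d$ & 21 & 43 & 111 & 211\\
\end{tabular}
\end{ruledtabular}
\end{table}

Smooth RBF kernels are best suited to analytic families, for which the order can be raised along with the accuracy. We treat this case last.

\begin{corollary}
\label{cor:analytic}
Suppose that $y$ extends holomorphically to the complex points within distance $\delta\le1$ of $\Omega$, with $\|y\|\le Y$ there. As $L\to\infty$, the uniform error $Y2^{-L}$ is attained with
\begin{equation}
 T\le\bigl(1+o(1)\bigr)\frac L{\log_2L},\qquad
 \log_2\frac1\Delta=\mathcal O\Bigl(\sqrt{L\log L}+\log\frac1\delta\Bigr),
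\end{equation}
uniformly in $d$. The mismatch is then at most $4Y^22^{-2L}$.
\end{corollary}
\begin{proof}
Cauchy's estimate along complex lines gives $D_l\le l!\,Y\delta^{-l}$. Take $J=0$ and $m=\lceil(2^{s+1}H/\delta)^4\rceil$, so that Theorem~\ref{thm:rule} applies. Since $s-\theta_0>s/2$, the error is at most
\begin{equation}
 2^{K+s+2}\,Y(H/\delta)^s\,\Delta^{s/2}
 \le2^{K+s+2-2s^2-2s}\,Y(H/\delta)^{-s}\le YH^{-s}\le Ys^{-2s^2},
\end{equation}
where we used $s\le K=2s^2-3s$. Let $s\ge2$ be the least integer with $2s^2\log_2s\ge L$. Then $T\le s^2=(1+o(1))L/\log_2L$, and $\log_2m=\mathcal O(s\log s+\log(1/\delta))$.
\end{proof}

For comparison, consider a global interpolant on any prescribed set of $N$ nodes, and put $r=\lfloor N^{1/d}\rfloor$. Since $(r+1)^d>N$, some nonzero polynomial of degree at most $r$ in each variable vanishes at all the nodes. By Bernstein's growth inequality in each variable, its size on the complex neighbourhood is at most $C^{rd}$ times its maximum on $\Omega$, for an absolute constant $C$. The worst-case error on the class of Corollary~\ref{cor:analytic} is therefore at least $YC^{-rd}$. An error $Y2^{-L}$ then requires $N\ge(cL/d)^d$ nodes, each of which contributes a term to every query.

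Corollary~\ref{cor:analytic} thus lowers the number of terms per SVD coefficient from order $L^d$ to $\mathcal O(L/\log L)$. The price is a larger training set, of size $2^{\mathcal O(d\sqrt{L\log L})}$ at fixed $\delta$. For fixed $d$, this still grows more slowly than any power of the inverse mismatch.

\section{Conclusion and Future Outlook}
\label{sec:conclusion}

We have shown that the number of training waveforms needed to answer one query does not have to grow with the dimension of the parameter space. The optimal worst-case order of mismatch is attained with $\mathcal O(s^2\log\log(1/\Delta))$ waveforms, and in high dimension this count is optimal up to a factor $\mathcal O(s)$. Relative to the meshfree method of Ref.~\cite{Pathak} and to later RBF surrogates, the sum over all nodes is replaced by a short sum with fixed weights. The error is bounded at every point of the domain, given bounds on the derivatives of the model.

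The improvement is one of scaling, and it has clear limits. Only the second-order rule of Proposition~\ref{prop:scattered} has small constants and accepts scattered nodes. Theorem~\ref{thm:rule} needs a grid, its constant $C_s$ grows like $\exp[\mathcal O(s^2\log s)]$, and our sufficient condition on the spacing is already $\Delta\le2^{-28}$ for $s=2$. We therefore do not claim that it beats the measured run times of Refs.~\cite{Pathak,romjax} at present accuracies. If $d$ and $s$ are both fixed and exactly the order $s$ is required, a local stencil is eventually the smaller one as $\Delta\to0$. The training set remains exponential in $d$, as Theorem~\ref{thm:lower}(a) requires. The interpolant has jumps of the size of its error, so it does not supply gradients. The smoothness of a particular waveform code is an assumption, which we have not tested. Finally, the cost of expanding the coefficients in frequency is unchanged, although it can be reduced independently by adaptive frequency grids~\cite{Garcia}.

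The most useful next step would be to reduce the constants for $s=3$ and $s=4$, for instance with signed digits and nodes on both sides of the query. On the theoretical side, a factor $s$ separates Eq.~\eqref{eq:loglog} from Theorem~\ref{thm:rule}. Our lower bounds also concern only rules that read individual training waveforms, and they leave open what can be gained by storing combinations of them.

\end{document}
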